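\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\TBR}{{\rm TBR}}

\title{A short proof of the tight kernel for the\\ tree bisection and reconnection distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Kelk and Linz proved that two unrooted binary phylogenetic trees at tree bisection and reconnection (TBR) distance $k\geq 2$ have at most $15k-9$ taxa once the subtree and chain reductions have been exhausted, and that this bound is attained. We give a proof that works directly from the definition of a TBR move and needs no networks, generators, agreement forests or parsimony. It follows a single quantity: the least number of common chains that partition the taxa, minus twice the number of common cherries. This quantity is at most $-3$ for identical trees, and one move raises it by at most $5$. Tightness comes from one construction, which is also cluster reduced for every $k\geq 3$.
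\end{abstract}

\section{Introduction}

A \emph{phylogenetic tree} records a hypothesis about how a set $X$ of species, or \emph{taxa}, has evolved. A standard way to compare two such trees is to count the \emph{tree bisection and reconnection} (TBR) moves needed to turn one into the other, where a move cuts a tree in two and joins the parts again. The minimum number $k$ of moves is the \emph{TBR distance}. Although it is NP-hard to compute, Allen and Steel~\cite{AS} showed that shrinking common pendant subtrees and common chains preserves the distance and leaves at most $28k$ taxa. Kelk and Linz~\cite{KL} determined the exact performance of these two reductions. For every $k\geq 2$ the largest reduced pair has $15k-9$ taxa, and for $k\geq 4$ this remains true if the cluster reduction~\cite{BSTW} is added. Further reduction rules have since led to kernels of size $11k-9$~\cite{KL2} and $9k-8$~\cite{KLM}.

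We know of two proofs of the bound $15k-9$, and both begin by replacing the TBR distance with another optimization problem. Kelk and Linz use its characterization by phylogenetic networks~\cite{IKSSB} and count the taxa on each side of the generator of an optimal network. Recently Kelk, Meuwese and van Iersel~\cite{KMI} obtained a simpler proof as the two-tree case of a kernel for several trees. They fix an agreement forest and bound the sizes of its blocks by a degree count; the characterization of the TBR distance by agreement forests~\cite{AS} then gives the result. For tightness they refer to~\cite{KL}, where two families of trees are constructed, their distance is bounded from above by building networks, and it is bounded from below by a maximum parsimony computation.

In this paper we show that neither characterization is needed. A tree with $c$ cherries can be partitioned into at most $2c-3$ chains. We carry such a partition along a sequence of TBR moves, paying $1$ for each cut made in a chain and $2$ for each cherry lost. A move involves at most three edges, and looking at these edges shows that it costs at most $5$. If no cherry survives $k$ moves, we therefore end with at most $5k-3$ common chains, and in a reduced pair each of them has at most three taxa. The model for this argument is the breakpoint lower bound for sorting permutations by reversals~\cite{KS}. The idea of cutting chains at breakpoints and allowing three taxa per piece is already in~\cite{KL}. What we add is the exchange rate between cherries and cuts, which lets the count be made one move at a time.

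For tightness we use one family instead of two. Its distance is at least $k$ by the kernel bound itself, so no parsimony argument is required. The family is cluster reduced for all $k\geq 3$, which adds the case $k=3$ to the result of~\cite{KL}.

Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:kernel} proves the upper bound, and Section~\ref{sec:tight} shows that it is attained. We close with a brief discussion.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Unrooted phylogenetic trees.} Let $X$ be a finite set of taxa. An \emph{unrooted binary phylogenetic tree} on $X$, or simply a \emph{tree on $X$}, is a tree whose leaves are the elements of $X$ and whose other vertices have degree 3. We take $|X|\geq 4$, since a smaller set carries only one tree. An edge is \emph{pendant} if it is incident with a leaf, and \emph{interior} otherwise. The neighbor of a leaf is its \emph{parent}. Two leaves with the same parent form a \emph{cherry}, and their pendant edges are the \emph{edges of the cherry}. Distinct cherries are disjoint. Recall that a binary tree with $n\geq 2$ leaves has $2n-3$ edges.

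\medskip
\noindent{\bf Chains and clusters.} A sequence $(\ell_1,\ldots,\ell_n)$ of $n\geq 1$ distinct leaves is a \emph{chain} of length $n$ if the parents $p_1,\ldots,p_n$ are the consecutive vertices of a path, except that $p_1=p_2$ and $p_{n-1}=p_n$ are permitted. We call the path from $\ell_i$ to $\ell_{i+1}$ a \emph{link}. A link of a chain is either \emph{short}, consisting of the two edges of a cherry, or \emph{long}, consisting of two pendant edges and one interior edge.

\begin{observation}\label{o:links}
A sequence of distinct leaves is a chain if and only if its links have at most three edges each and no two of them share an interior edge. If $|X|\geq 5$, then links of disjoint chains do not share an interior edge either.
\end{observation}

\noindent Indeed, the condition says that the parents form a walk that may pause but repeats no edge. Such a walk follows a path, and it can pause only at its first or last step, because the parent of a cherry has just one interior edge. For the second claim, two links with four distinct ends and a common interior edge make up the whole tree.

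Deleting an edge of a tree on $X$ induces a \emph{bipartition} $Y|Z$ of $X$, whose parts are called \emph{clusters}. The bipartition is \emph{non-trivial} if $|Y|,|Z|\geq 2$. A cherry, chain or bipartition is \emph{common} to two trees if it occurs in both.

\medskip
\noindent{\bf Tree bisection and reconnection.} A TBR \emph{move} deletes an edge $e$, subdivides one edge in each of the two components, joins the two new vertices, and suppresses all vertices of degree 2. If a component is a single leaf, then that leaf takes the place of the new vertex. (The ends of $e$ are usually suppressed straight after the deletion. Postponing this gives the same trees.) We call the subdivided edges the \emph{attachment edges}. There are two if $e$ is interior, and there is one if $e$ is pendant. The edge $e$ and the attachment edges are said to be \emph{touched} by the move. The distance $d_\TBR(T,T')$ is the least number of moves that turn $T$ into $T'$.

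\medskip
\noindent{\bf Reductions and kernelization.} The \emph{subtree reduction} applies to a maximal pendant subtree with at least two leaves that occurs, with the same rooting, in both trees, and replaces it by one leaf. The \emph{chain reduction} shortens a maximal common chain of length at least 4 to length 3. Every pendant subtree with at least two leaves contains a cherry. Hence two trees are \emph{subtree reduced} precisely if they have no common cherry, and they are \emph{chain reduced} precisely if all common chains have length at most 3. They are \emph{cluster reduced} if they have no common non-trivial bipartition.

We quote one result. As in~\cite{KL}, it serves only to pass from a reduced pair back to the original input.

\begin{theorem}[{\cite[Theorem 3.4]{AS}}]\label{t:safe}
Applying a subtree or chain reduction to two trees on $X$ does not change their TBR distance.
\end{theorem}

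\section{The kernel for the TBR distance}\label{sec:kernel}

For two trees $T$ and $T'$ on $X$, let $p(T,T')$ be the least number of common chains that partition $X$. This is well defined because a single leaf is a chain. Let $c(T,T')$ be the number of common cherries, and set
\[
\varphi(T,T')=p(T,T')-2c(T,T').
\]
We first bound $\varphi$ for identical trees and then bound the effect of one move.

\begin{lemma}\label{l:start}
Every tree $T$ on $X$ satisfies $\varphi(T,T)\leq -3$.
\end{lemma}

\begin{proof}
Let $T$ have $c$ cherries. Keep one leaf of each cherry and delete all other leaves. No vertex loses more than one neighbor, so what remains is a subdivision of a binary tree with $c$ leaves. The edges of that binary tree correspond to $2c-3$ paths in $T$. Each kept leaf is an end of exactly one of these paths, and each deleted leaf is adjacent to an inner vertex of exactly one. The leaves that belong to a path in this way, if there are any, form a chain when read in order. Hence $p(T,T)\leq 2c-3$.
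\end{proof}

\begin{lemma}\label{l:move}
Let $T$, $T'$ and $T''$ be trees on $X$ with $|X|\geq 5$. If $T''$ is obtained from $T'$ by one TBR move, then $\varphi(T,T'')\leq\varphi(T,T')+5$.
\end{lemma}

\begin{proof}
Let $e$ be the deleted edge. We may assume that $T''\neq T'$. Then no cherry of $T'$ has both of its edges touched, since $e$ separates the attachment edges, and deleting one edge of a cherry and attaching to the other changes nothing. Let $r$ be the number of common cherries of $T$ and $T'$ that have a touched edge. The others survive the move, so $c(T,T'')\geq c(T,T')-r$.

Partition $X$ into $p(T,T')$ common chains of $T$ and $T'$, and consider their links in $T'$. We can arrange that
\begin{equation}\label{eq:swap}
\text{a touched edge of a common cherry lies on no long link.}
\end{equation}
Indeed, every long link that ends in a common cherry $\{a,b\}$ uses the interior edge at its parent, so there is at most one such link by Observation~\ref{o:links}. If it uses the touched edge, interchange $a$ and $b$ in the partition. This is a symmetry of both $T$ and $T'$.

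Now cut the chains at every link that contains $e$ and at every long link that contains an attachment edge. The pieces are chains of $T$, and we check with Observation~\ref{o:links} that they are chains of $T''$. An uncut link avoids $e$, so it survives as a path of $T''$. It gains at most one edge, and only if it was short. Two uncut links share at most a pendant edge. If they do, then one of them is long, so this edge is not subdivided and stays pendant. Thus $p(T,T'')\leq p(T,T')+s$, where $s$ is the number of cuts.

It remains to show that $s+2r\leq 5$. Charge each touched edge $1$ for every long link through it, and $2$ if it is an edge of a common cherry. An interior edge is charged at most $1$, by Observation~\ref{o:links}. A pendant edge is charged at most $2$, by~\eqref{eq:swap} and because it lies on at most two links. These charges cover $s+2r$, except for a short link through $e$. If $e$ is interior, there is no such link, and $s+2r\leq 1+2+2$. If $e$ is pendant, there is at most one such link and only two edges are touched, so $s+2r\leq 1+2+2$ again.
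\end{proof}

\begin{lemma}\label{l:bound}
If $S$ and $S'$ are subtree and chain reduced trees on $X$ with $d_\TBR(S,S')=k\geq 1$, then $|X|\leq 15k-9$.
\end{lemma}

\begin{proof}
As $15k-9\geq 6$, we may assume that $|X|\geq 5$. Starting from Lemma~\ref{l:start} and applying Lemma~\ref{l:move} along $k$ moves from $S$ to $S'$, we get $\varphi(S,S')\leq 5k-3$. There is no common cherry, so $X$ is the union of at most $5k-3$ common chains. Each of them has length at most 3.
\end{proof}

Together with Theorem~\ref{t:safe}, this gives the kernel bound of Kelk and Linz.

\begin{theorem}\label{t:kernel}
Let $T$ and $T'$ be distinct trees on $X$. After the subtree and chain reductions have been applied until neither is possible, at most $15d_\TBR(T,T')-9$ taxa remain.
\end{theorem}

\section{Tight examples}\label{sec:tight}

By the proof of Lemma~\ref{l:bound}, a tight pair consists of $5k-3$ common chains of length 3, as the examples in~\cite{KL} do. We place these chains on the edges of a forest and connect the forest in two ways.

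Fix $k\geq 2$ and take two paths on the vertex set $\{0,1,\ldots,k\}$:
\[
P:\ 0,1,2,\ldots,k \qquad\text{and}\qquad P':\ 1,k,0,2,3,\ldots,k-1,
\]
where $P'$ is $1,2,0$ if $k=2$. Color the edges of $P$ red and those of $P'$ blue, and regard $P\cup P'$ as a multigraph with $2k$ edges. For each vertex $i$, let $F_i$ be a binary tree with one leaf for each edge of $P\cup P'$ at $i$. We call these leaves \emph{ports} and give them the colors of their edges. Thus $F_i$ has two, three or four ports. If it has four, we let the two red ports form a cherry. Consequently,
\begin{equation}\label{eq:color}
\text{every edge of $F_i$ has a side on which all ports have the same color.}
\end{equation}
The $k+1$ trees $F_i$ have $4k$ ports in total, and hence $2\cdot 4k-3(k+1)=5k-3$ edges. Subdivide each edge three times and attach a new taxon to each new vertex. We call the three taxa on one edge a \emph{triple}. Let $H_i$ be the tree that results from $F_i$ (see Figure~\ref{fig:block}), let $X_i$ be its set of taxa, and let $X=X_0\cup\cdots\cup X_k$. Then $|X|=15k-9$.

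\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw (-2,0)--(2,0);
\foreach \x in {-1,0,1}{
  \draw (\x,0)--(\x,-0.7);
  \fill (\x,-0.7) circle (3.5pt);}
\foreach \s in {-1,1}{
  \foreach \t in {-1,1}{
    \draw ({2*\s},0)--({6*\s},{1.6*\t});
    \foreach \j in {1,2,3}{
      \draw ({(2+\j)*\s},{0.4*\j*\t})--({(2+\j)*\s},{(0.4*\j+0.7)*\t});
      \fill ({(2+\j)*\s},{(0.4*\j+0.7)*\t}) circle (3.5pt);}
    \node[draw,fill=white,inner sep=2.5pt] at ({6*\s},{1.6*\t}) {};}}
\foreach \t in {-1,1}{
  \node[left] at (-6.3,{1.6*\t}) {red};
  \node[right] at (6.3,{1.6*\t}) {blue};}
\end{tikzpicture}
\caption{A tree $H_i$ with four ports (squares) and five triples of taxa (dots).}
\label{fig:block}
\end{figure}

Every spanning tree $Q$ of $P\cup P'$ gives a tree $S(Q)$ on $X$: join the two ports of each edge of $Q$ by a \emph{joining edge}, delete all other ports, and suppress the vertices of degree 2. We set $S_k=S(P)$ and $S'_k=S(P')$.

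\begin{lemma}\label{l:example}
For $k\geq 2$, the trees $S_k$ and $S'_k$ are subtree and chain reduced, and $d_\TBR(S_k,S'_k)=k$.
\end{lemma}

\begin{proof}
A cherry of $S_k$ consists of the two taxa nearest to a blue port, and a cherry of $S'_k$ consists of the two taxa nearest to a red port. So no cherry is common. Taxa from different triples have adjacent parents only across a joining edge. In $S_k$ each of the two taxa is then the one nearest to a red port, and in $S'_k$ to a blue port. As no taxon is nearest to two ports, every common chain lies within a triple. The pair is therefore subtree and chain reduced, and Lemma~\ref{l:bound} gives $d_\TBR(S_k,S'_k)\geq k$.

The spanning tree $P$ can be turned into the spanning tree $P'$ by $k$ edge exchanges, each of which yields a spanning tree. Exchanging an edge $q$ of $Q$ for an edge $q'$ changes $S(Q)$ by one TBR move. This move deletes the joining edge of $q$, and its attachment edges are the pendant edges of the taxa nearest to the two ports of $q'$. Hence $d_\TBR(S_k,S'_k)\leq k$.
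\end{proof}

\begin{lemma}\label{l:cluster}
For $k\geq 3$, the trees $S_k$ and $S'_k$ are cluster reduced.
\end{lemma}

\begin{proof}
Consider the two trees before ports are deleted and vertices are suppressed. In each of them, every non-trivial bipartition of $X$ is induced by a joining edge or by an interior edge of some $H_i$. A joining edge splits none of the sets $X_0,\ldots,X_k$. An interior edge of $H_i$ splits $X_i$ and none of the others. Different interior edges of $H_i$ split $X_i$ differently, because they remain different edges in the tree on $X_i$ obtained by deleting all ports and suppressing. So a common non-trivial bipartition $Y|Z$ is induced either by a joining edge in each tree, or by the same interior edge of some $H_i$ in both.

In the first case, some non-empty proper initial segment of $P'$ has the vertex set of an initial or final segment of $P$. This is impossible, because such a segment of $P'$ either is $\{1\}$, or contains $1$ and $k$ but not $k-1$.

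In the second case, by~\eqref{eq:color}, all ports on one side of the edge have the same color, and there is at least one of them. Let $Y$ be the part that contains the taxa of $X_i$ on this side. In the tree in which these ports are deleted, we have $Y\subseteq X_i$. In the other tree, $Y$ contains some $X_j$ with $j\neq i$. This is a contradiction.
\end{proof}

Lemmas~\ref{l:bound}, \ref{l:example} and~\ref{l:cluster} together give the main result of this section.

\begin{theorem}\label{t:tight}
For every $k\geq 2$, the maximum number of taxa in a subtree and chain reduced pair of trees at TBR distance $k$ is exactly $15k-9$. For every $k\geq 3$, the same holds for pairs that are subtree, chain and cluster reduced. In particular, the bound of Theorem~\ref{t:kernel} is tight.
\end{theorem}

\section{Discussion}

The proof accounts for both constants in $15k-9=3(5k-3)$. The factor $3$ is the length to which chains are shortened. The $5$ is the cost of a move, which for an interior edge is $1$ for the bisection and $2$ for each end of the reconnection. The $-3$ comes from the number of edges of a binary tree. Moreover, Lemmas~\ref{l:start} and~\ref{l:move} do not assume that the trees are reduced, so any two trees on at least five taxa satisfy
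\[
d_\TBR(T,T')\geq\frac{p(T,T')-2c(T,T')+3}{5}.
\]

We have not treated the companion results of~\cite{KL} on the hybridization number of rooted trees, which concern a different problem. It would be interesting to know whether the smaller kernels of~\cite{KL2,KLM} can also be analyzed one move at a time, perhaps by giving different weights to different kinds of chains.

\end{document}
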